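\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{Optimal Bounds for the Condition Number of the\\ Total Least Squares Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much the smallest singular values of $A$ and $[A,\,b]$ reveal
about the condition number of the total least squares (TLS) problem
$Ax\approx b$. The starting point is a formula for the condition number that
contains no singular vectors. From it we obtain the best possible lower and
upper bounds in terms of the norm of the solution and any prescribed number of
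the smallest singular values, and we show that every value between the bounds
occurs. With three singular values the bounds are explicit and sharpen all the
bounds of this kind due to Jia and Li. We prove that no fixed number of the
smallest singular values yields an estimate within a universal factor. One
singular vector of $A$, however, always yields bounds whose ratio is at most
$\sqrt2$, and this constant is optimal. The results hold whether the TLS problem
has one solution, many solutions or only a nongeneric solution. We also derive
bounds with ratio at most $\sqrt2$ for every truncation level and any number of
right-hand sides.

\vskip 5pt \noindent {\bf Keywords:} total least squares, condition number,
singular value decomposition, interlacing, optimal bounds.

\vskip 5pt \noindent {\bf AMS subject classification:} 65F35, 65F20, 15A12, 15A18.
\end{abstract}

\section{Introduction}

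Let $A\in\mathbb{R}^{m\times n}$ with $m>n$, and let $b\in\mathbb{R}^m$. The
total least squares (TLS) problem asks for the smallest correction of the data
that makes $Ax\approx b$ consistent:
\begin{equation}\label{tls}
\min\|[E,\,e]\|_F\quad\text{subject to}\quad (A+E)x=b+e\ \text{ for some }x .
\end{equation}
A solution $x_{TLS}$ of the optimally corrected system is a TLS solution. Let
$\hat\sigma_i$ and $\sigma_i$ be the singular values of $A$ and $[A,\,b]$ in
nonincreasing order. We call the problem generic if
$\hat\sigma_n>\sigma_{n+1}$. In that case $x_{TLS}$ exists and is unique
\cite{GVL}. Its sensitivity is measured by the condition number $\kappa$, the
norm of the derivative of $x_{TLS}$ with respect to $[A,\,b]$.

Formulas for $\kappa$ involving Kronecker products were found by Zhou et al.\
\cite{ZLWQ} and by Li and Jia \cite{LJ}. Baboulin and Gratton \cite{BG}
expressed $\kappa$ through the singular value decompositions (SVDs) of $A$ and
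$[A,\,b]$. Jia and Li \cite{JL}, whose paper is the one closest to ours, showed
that the SVD of $[A,\,b]$ suffices. They also enclosed $\kappa$ between bounds
with ratio less than four, using all the $\sigma_i$ and the last entries of all
the right singular vectors. Since a full SVD is out of reach for large problems,
they went on to derive several bounds that need only $\|x_{TLS}\|$ and a few of
the smallest singular values. With
$$
N=1+\|x_{TLS}\|^2,\qquad \rho=\sigma_{n+1}/\sigma_n,
$$
their final result \cite[Theorem 9]{JL} states that, if $N\ge4$, then
\begin{equation}\label{JLbound}
\frac{N}{\hat\sigma_n^2-\sigma_{n+1}^2}\le\kappa^2<
\frac{1+31\rho^2}{1-\rho^2}\,\frac{N}{\hat\sigma_n^2-\sigma_{n+1}^2}.
\end{equation}
They left open the extension of their results to problems with several
solutions and to nongeneric problems.

Later work has mainly widened the class of problems. Gratton, Titley-Peloquin
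and Tshimanga Ilunga \cite{GTT} gave a Kronecker product formula and upper
bounds for the truncated TLS solution; see also \cite{MDB}. Zheng, Meng and Wei
\cite{ZMW,MZW} treated several right-hand sides and nonunique solutions. For the
solution $X_k$ with truncation level $k$ they obtained
\begin{equation}\label{ZMWbound}
\kappa\le(1+\|X_k\|^2)\frac{\sqrt{\sigma_k^2+\sigma_{k+1}^2}}{\sigma_k^2-\sigma_{k+1}^2},
\end{equation}
which is attained by special matrices, and a lower bound for $k=n$; see the
summary in \cite[Section 2.1]{LJW}. For problem (\ref{tls}) with $n\ge2$ these
two bounds are those of \cite[Theorem 5]{JL}, and their ratio is $\sqrt N$.
Iterative and statistical estimators of $\kappa$ are studied in
\cite{BG,DWX,WLY}. As far as we know, two questions have remained unanswered.
What are the best bounds that a few singular values can give? Can such bounds
be accurate for all data?

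We answer both questions. Firstly, we express $\kappa$ through the singular
values alone. This allows us to find the exact range of $\kappa$ when
$\|x_{TLS}\|$ and any number of the smallest singular values are prescribed
(Theorem~\ref{range}). For three singular values the result is
\begin{equation}\label{intro1}
\max\left\{\frac{N(\sigma_n^2+\sigma_{n+1}^2)}{(\sigma_n^2-\sigma_{n+1}^2)^2},\
\frac{N}{\hat\sigma_n^2-\sigma_{n+1}^2}+
\frac{2\sigma_{n+1}^2}{(\hat\sigma_n^2-\sigma_{n+1}^2)^2}\right\}
\le\kappa^2\le\frac{1+\rho^2}{1-\rho^2}\,\frac{N}{\hat\sigma_n^2-\sigma_{n+1}^2}.
\end{equation}
There is no restriction on $N$, and neither side can be improved for any
feasible values of $N,\sigma_{n+1},\hat\sigma_n,\sigma_n$.

Secondly, we prove that the worst ratio of the optimal bounds for $\kappa$ is
exactly $N^{1/4}$, however many of the smallest singular values are prescribed
(Theorem~\ref{width}). So the answer to the second question is negative.

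Thirdly, we identify the missing information. It is the inner product of
$x_{TLS}$ with the right singular vector of $A$ that belongs to $\hat\sigma_n$.
With this one additional number we obtain bounds whose ratio never exceeds
$\sqrt2$, and no smaller constant is possible (Theorem~\ref{vector}).

All three results also hold for minimum norm and nongeneric TLS solutions, which
provides the extension asked for in \cite{JL}. Finally, we replace the factor
four of \cite{JL} by $\sqrt2$ for all truncation levels and any number of
right-hand sides (Theorem~\ref{sqrt2}), and we extend the upper bound in
(\ref{intro1}) to that setting (Theorem~\ref{generalupper}).

Section 2 contains the definitions and the derivative of the solution. Section 3
develops the results on interlacing sequences on which the optimal bounds rest.
Formulas for $\kappa$ are given in Section 4 and the bounds in Section 5.
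Section 6 gives examples, and Section 7 closes with some remarks.

We write $\|\cdot\|$ for the 2-norm, $\|\cdot\|_F$ for the Frobenius norm,
$M^\dagger$ for the Moore--Penrose inverse and $\otimes$ for the Kronecker
product. The vector ${\rm vec}(M)$ stacks the columns of $M$, and $M\preceq M'$
means that $M'-M$ is positive semidefinite.

\section{Preliminaries}

We allow $d\ge1$ right-hand sides. Let $C=[A,\,B]\in\mathbb{R}^{m\times(n+d)}$,
$m\ge n+d$, have the thin SVD $C=U\diag(\sigma_1,\ldots,\sigma_{n+d})V^T$, and
let $u_i$ and $v_i$ be the columns of $U$ and $V$. For $1\le k\le n$ partition
$$
V=[V_1,\,V_2]=\begin{bmatrix}V_{11}&V_{12}\\V_{21}&V_{22}\end{bmatrix},
\qquad V_{11}\in\mathbb{R}^{n\times k}.
$$
We call the level $k$ {\em admissible} if $\sigma_k>\sigma_{k+1}$ and $V_{22}$
has rank $d$. The truncated TLS solution at this level is
$X_k=-V_{12}V_{22}^\dagger$; see \cite{VV,Wei}. As in \cite{GTT,MZW,ZMW}, its
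absolute condition number $\kappa$ is the norm of the derivative of
$C\mapsto X_k$, where $k$ is held fixed and both spaces carry the Frobenius
norm. For $X_k\ne O$, the relative condition number is
$\kappa\|C\|_F/\|X_k\|_F$.

Problem (\ref{tls}) corresponds to $d=1$ and a particular level. Take the
smallest singular value of $[A,\,b]$ that has a right singular vector with
nonzero last entry, and let $k$ be the number of singular values exceeding it.
We call this $k$ the {\em TLS level}. We exclude the trivial case $k=0$, in
which the solution is zero. The TLS level is then admissible, and we put
$x_{TLS}=X_k$. For a generic problem $k=n$, and $\kappa$ is the condition number
studied in \cite{BG,JL}. If (\ref{tls}) has several solutions, $x_{TLS}$ is the
one of minimum norm. If it has none, $x_{TLS}$ is the nongeneric solution of
\cite{VV}.

For an admissible $k$ we use the notation
$$
\Pi=V_2V_2^T,\quad G=(V_{22}V_{22}^T)^{-1},\quad Q=I-V_{22}^\dagger V_{22},
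\quad N=1+\|X_k\|^2 .
$$
The last $d$ columns of $\Pi$ consist of the blocks $\Pi_{12}=V_{12}V_{22}^T$
and $\Pi_{22}=G^{-1}$. Thus $X_k=-\Pi_{12}\Pi_{22}^{-1}$, and $\Pi^2=\Pi$ gives
\begin{equation}\label{G}
G=I+X_k^TX_k,\qquad \|V_{22}^\dagger\|^2=\|G\|=N .
\end{equation}
For $i\le k<j$ put
$$
s_{ij}=\frac{\sqrt{\sigma_i^2+\sigma_j^2}}{\sigma_i^2-\sigma_j^2},\qquad
S_j=\diag(s_{1j},\ldots,s_{kj}).
$$
The number $s_{ij}$ decreases with $\sigma_i$ and increases with $\sigma_j$, so
\begin{equation}\label{mono}
s_{ij}\le s_{kj},\qquad s_{ij}\le s_{i,k+1}.
\end{equation}
Let $\cY$ be the set of all matrices $Y=[s_{ij}W_{ij}]_{i\le k<j}$ with
$\|W\|_F\le1$.

The following lemma restates the first order expansions in
\cite{GTT,MZW,ZMW}. We include a short proof.

\begin{lemma}\label{deriv}
Let $k$ be admissible, and put $L_i=[I_n,\,X_k]V_i$ for $i=1,2$. The derivative
of $C\mapsto X_k$ maps the unit ball onto the set of matrices
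$$
L_1YV_{22}^\dagger+L_2Y^TV_{21}^TG,\qquad Y\in\cY .
$$
\end{lemma}
\begin{pf}
Since $\sigma_k>\sigma_{k+1}$, the spectral projector $\Pi$ of $C^TC$ depends
smoothly on $C$ near the given data. Denote the derivative in the direction
$\Delta$ by a dot. Differentiating $\Pi^2=\Pi=\Pi^T$ shows that
$\dot\Pi=-(V_1YV_2^T+V_2Y^TV_1^T)$ for some $Y$. Differentiating
$C^TC\,\Pi=\Pi\,C^TC$ then gives
$$
Y_{ij}=\frac{\sigma_iu_i^T\Delta v_j+\sigma_ju_j^T\Delta v_i}{\sigma_i^2-\sigma_j^2},
\qquad i\le k<j .
$$
The matrices $(\sigma_iu_iv_j^T+\sigma_ju_jv_i^T)/\sqrt{\sigma_i^2+\sigma_j^2}$
are orthonormal in the Frobenius inner product. Hence $Y$ ranges over $\cY$ as
$\Delta$ ranges over the unit ball. Finally,
$$
\dot X_k=-(\dot\Pi_{12}+X_k\dot\Pi_{22})G=(L_1YV_{22}^T+L_2Y^TV_{21}^T)G,
$$
and $V_{22}^TG=V_{22}^\dagger$.
\end{pf}

\section{Some results related to interlacing sequences}

This section is independent of the TLS problem. It combines three classical
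tools: the secular equation of a rank one modification \cite{Golub}, the
exponential representation of an interlacing product, familiar from the Markov
moment problem \cite{KN}, and the bathtub principle \cite[Section 1.14]{LL}.

Fix $\lambda\ge0$ and put
$$
f(t)=t(1+2\lambda t).
$$
A {\em chain} is a list of intervals
$\cC=([t_1,\hat t_1],\ldots,[t_k,\hat t_k])$ with
$$
0\le t_1\le\hat t_1\le t_2\le\cdots\le t_k\le\hat t_k,\qquad t_k>0 .
$$
It is {\em positive} if $t_1>0$, and then we put $N(\cC)=\prod_i\hat t_i/t_i$.
To a chain we attach the rational function
\begin{equation}\label{g}
g(\zeta)=\prod_{i=1}^k\frac{\zeta-\hat t_i}{\zeta-t_i}
=1-\sum_{i=1}^k\frac{r_i}{\zeta-t_i},\qquad r_i\ge0 .
\end{equation}
The second form exists because, after cancellation, poles and zeros strictly
alternate, beginning with a pole. If several $t_i$ coincide, their total weight
may be split among them in any nonnegative way. Define
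$$
T=\diag(t_1,\ldots,t_k),\quad p=[\sqrt{r_1},\ldots,\sqrt{r_k}]^T,\quad
H=T+pp^T,\quad D=I+2\lambda T .
$$
Since $\det(\zeta I-H)=g(\zeta)\det(\zeta I-T)$, the eigenvalues of $H$ are
$\hat t_1,\ldots,\hat t_k$. The quantity of interest is
\begin{equation}\label{F}
F(\cC)=\|D^{1/2}HD^{1/2}\|.
\end{equation}
In Section 4 it will turn out to be $\kappa^2/N$.

The matrix in (\ref{F}) equals $f(T)+(D^{1/2}p)(D^{1/2}p)^T$. Therefore
$F(\cC)\ge f(t_k)$, and for every $\phi>f(t_k)$,
\begin{equation}\label{secular}
F(\cC)\le\phi\quad\Longleftrightarrow\quad
h(\phi):=\sum_{i=1}^k\frac{r_i(1+2\lambda t_i)}{\phi-f(t_i)}\le1 .
\end{equation}
The function $h$ is determined by $g$. In particular, $F(\cC)$ does not depend
on how the weights are split.

\begin{lemma}\label{basic}
{\rm(a)} For a single interval, $F([t,\hat t\,])=\hat t(1+2\lambda t)$.

{\rm(b)} Suppose that $\cC'$ has the same function $g$ as $\cC$ and that its
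last interval begins at a point $\le t_k$. Then
$F(\cC)=\max\{f(t_k),F(\cC')\}$.

{\rm(c)} $F$ is continuous on the set of chains of a given length.
\end{lemma}
\begin{pf}
In (a) we have $H=\hat t$. In (b), (\ref{secular}) shows that $F(\cC)\le\phi$
and $F(\cC')\le\phi$ are equivalent for every $\phi>f(t_k)$. For (c), take a
convergent sequence of chains. The weights are bounded, since
$\sum r_i=\sum(\hat t_i-t_i)$. Each of their limit points satisfies (\ref{g})
for the limit chain, so the assertion follows from (\ref{F}).
\end{pf}

We now eliminate the weights from (\ref{secular}).

\begin{proposition}\label{criterion}
Let $\lambda>0$, $c=1/(2\lambda)$ and $\Omega=\bigcup_{i<k}[t_i,\hat t_i]$. For
$y>t_k$ we have $F(\cC)\le f(y)$ if and only if
\begin{equation}\label{crit}
\frac{(y+c)(\hat t_k-y)(y+c+t_k)}{y\,(y-t_k)(y+c+\hat t_k)}
\le\exp\int_\Omega\frac{f'(y)\,dt}{f(y)-f(t)} .
\end{equation}
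\end{proposition}
\begin{pf}
From $f(y)-f(t)=2\lambda(y-t)(y+c+t)$ we get
$$
\frac{1+2\lambda t}{f(y)-f(t)}=\frac1{2y+c}\left(\frac{y+c}{y-t}-\frac{y}{y+c+t}\right),
\qquad
\frac{f'(y)}{f(y)-f(t)}=\frac1{y-t}+\frac1{y+c+t}.
$$
By (\ref{g}), $\sum r_i/(y-t_i)=1-g(y)$ and $\sum r_i/(y+c+t_i)=g(-y-c)-1$.
The first identity therefore gives
$$
1-h(f(y))=\frac{(y+c)g(y)+y\,g(-y-c)}{2y+c}.
$$
As $g(-y-c)>0$, the inequality $h(f(y))\le1$ is equivalent to
$-(y+c)g(y)\le y\,g(-y-c)$. By the product form of $g$, this says that the
left-hand side of (\ref{crit}) is at most
$$
\prod_{i<k}\frac{(y-t_i)(y+c+\hat t_i)}{(y-\hat t_i)(y+c+t_i)} .
$$
By the second identity, this product is the right-hand side of (\ref{crit}).
\end{pf}

The next proposition is the key step. It bounds the effect of the unknown
initial part of a chain. We write $([u,v],\cB)$ for the chain obtained by
placing $[u,v]$ in front of $\cB$.

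\begin{proposition}\label{comparison}
Let $\ell>0$, and let $\cB$ be a chain contained in $[\ell,\infty)$. Let $\cC$
be a chain obtained by placing any number of intervals contained in $(0,\ell]$
in front of $\cB$, and put $\nu=N(\cC)/N(\cB)$. Then
\begin{equation}\label{comp}
\frac{F(\cB)}{1+2\lambda\ell}\le F([\ell/\nu,\ell],\cB)\le F(\cC)\le F(\cB).
\end{equation}
\end{proposition}
\begin{pf}
All the chains in this proof have the same last interval. If $\lambda=0$, then
$F$ is the right endpoint of that interval and there is nothing to prove.

Let $\lambda>0$. The left-hand side of (\ref{crit}) is the same for all our
chains. Hence, if one chain has a larger integral in (\ref{crit}) than another
for every $y$, its value of $F$ is no larger. The integrand is positive, so
$$
F(\cC)\le F(\cB),\qquad F([0,\ell],\cB)\le F([\ell/\nu,\ell],\cB).
$$
Let $\Omega'$ be the union of the added intervals, and put $J=[\ell/\nu,\ell]$.
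Both sets have measure $\log\nu$ with respect to $dt/t$. Thus
$\Omega'\setminus J$ and $J\setminus\Omega'$ have equal measure, and the first
lies to the left of the second. Since $t/(f(y)-f(t))$ increases on $(0,\ell]$,
$$
\int_{\Omega'}\frac{t}{f(y)-f(t)}\,\frac{dt}t\le
\int_J\frac{t}{f(y)-f(t)}\,\frac{dt}t .
$$
This proves the middle inequality in (\ref{comp}).

It remains to show that $F(\cB)\le(1+\epsilon)F([0,\ell],\cB)$, where
$\epsilon=2\lambda\ell$. Let $g$, $t_i$ and $r_i$ refer to $\cB$, and put
$a_i=1+2\lambda t_i$. The chain $([0,\ell],\cB)$ has the function
$(1-\ell/\zeta)g(\zeta)$. Its weights are $r_i(1-\ell/t_i)$ at $t_i$ and
$\ell(1+\sum r_i/t_i)$ at $0$. Take any $\phi>F([0,\ell],\cB)$, so that
$\phi>f(t_i)\ge\ell$ for all $i$. By (\ref{secular}),
$$
\frac\ell\phi+\sum_i\frac{r_i}{t_i}
\left(\frac{(t_i-\ell)a_i}{\phi-f(t_i)}+\frac\ell\phi\right)\le1 .
$$
Subtracting $\ell/\phi$ and dividing by $1-\ell/\phi$, we obtain
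$$
\sum_i r_i\,\frac{(\phi-\ell)a_i-\epsilon\phi}{(\phi-\ell)(\phi-f(t_i))}\le1 .
$$
Moreover, since $t_i\ge\ell$ and $a_i\ge1+\epsilon$,
$$
\frac{(\phi-\ell)a_i-\epsilon\phi}{(\phi-\ell)(\phi-f(t_i))}
-\frac{a_i}{(1+\epsilon)\phi-f(t_i)}
=\frac{\epsilon\phi\,[\,a_i(\phi-\ell+t_i)-(1+\epsilon)\phi\,]}
{(\phi-\ell)(\phi-f(t_i))((1+\epsilon)\phi-f(t_i))}\ge0 .
$$
Hence $\sum r_ia_i/((1+\epsilon)\phi-f(t_i))\le1$, and (\ref{secular}) gives
$F(\cB)\le(1+\epsilon)\phi$. Now let $\phi$ decrease to $F([0,\ell],\cB)$.
\end{pf}

Our last proposition uses the slope of $g$ at its largest zero.

\begin{proposition}\label{slope}
Suppose that $\tau:=\hat t_k>t_k$, and put
$$
\theta=\frac1{\tau g'(\tau)},\qquad R=\tau+2\lambda\tau^2(1-\theta).
$$
Then
$$
\max\{f(t_k),R\}\le F(\cC)\le f(t_k)+(1-t_k/\tau)R .
$$
\end{proposition}
\begin{pf}
Put $q=(\tau I-T)^{-1}p$. Then $p^Tq=1-g(\tau)=1$ and $\|q\|^2=g'(\tau)$.
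Hence $w=q/\|q\|$ satisfies $Hw=\tau w$ and
$w^T(\tau I-T)w=1/g'(\tau)=\tau\theta$. It follows that $\tau\,w^TDw=R$. The
other eigenvalues of $H$ lie in $[0,t_k]$, so
$$
\tau ww^T\preceq H\preceq t_kI+(\tau-t_k)ww^T .
$$
Multiply by $D^{1/2}$ on both sides and take norms. Since $t_k\|D\|=f(t_k)$
and $F(\cC)\ge f(t_k)$, the assertion follows.
\end{pf}

\section{Formulas for the TLS condition number}

We begin with a formula that involves only the singular values of $C$ and the
last $d$ rows of $V$.

\begin{theorem}\label{lastrows}
For every admissible $k$,
\begin{equation}\label{three}
\kappa^2=\max_{Y\in\cY}\left(\|YV_{22}^\dagger\|_F^2+
\|G^{1/2}V_{21}YV_{22}^\dagger\|_F^2+\|GV_{21}YQ\|_F^2\right).
\end{equation}
For $d=1$ this reduces to
\begin{equation}\label{two}
\kappa^2=N^2\max_{Y\in\cY}\left(\|YV_{22}^T\|^2+\|V_{21}Y\|^2\right).
\end{equation}
\end{theorem}
\begin{pf}
In Lemma~\ref{deriv} we have $L_1=V_{11}+X_kV_{21}$ and $L_2=V_{12}Q$. The
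relations $V_{11}^TV_{12}=-V_{21}^TV_{22}$, $V_{12}^TV_{12}=I-V_{22}^TV_{22}$
and $V_{22}Q=O$ give
$$
V_{11}^TX_k=V_{21}^T,\qquad V_{11}^TL_2=O,\qquad X_k^TL_2=O,\qquad L_2^TL_2=Q .
$$
In particular $L_1^TL_2=O$. Using (\ref{G}) and
$V_{11}^TV_{11}=I-V_{21}^TV_{21}$, we also get
\begin{equation}\label{L1}
L_1^TL_1=I+V_{21}^TGV_{21}=(V_{11}^TV_{11})^{-1},
\end{equation}
where the last equality holds because $G=(I-V_{21}V_{21}^T)^{-1}$. The squared
Frobenius norm of the matrix in Lemma~\ref{deriv} is therefore
\begin{equation}\label{split}
\|L_1YV_{22}^\dagger\|_F^2+\|GV_{21}YQ\|_F^2,
\end{equation}
and (\ref{three}) follows from (\ref{L1}).

For $d=1$ we have $G=N$, $V_{22}^\dagger=NV_{22}^T$ and
$Q=I-NV_{22}^TV_{22}$. The last two terms in (\ref{three}) are then
$N^3(V_{21}YV_{22}^T)^2$ and $N^2\|V_{21}Y\|^2-N^3(V_{21}YV_{22}^T)^2$. This
gives (\ref{two}).
\end{pf}

From now on we put
\begin{equation}\label{t}
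\lambda=\sigma_{k+1}^2,\qquad t_i=\frac1{\sigma_i^2-\lambda},\qquad
\hat t_i=\frac1{\hat\sigma_i^2-\lambda}\qquad(i=1,\ldots,k),
\end{equation}
where the $\hat t_i$ are used only if $\hat\sigma_k>\sigma_{k+1}$. Note that
\begin{equation}\label{ft}
f(t_i)=s_{i,k+1}^2,\qquad
1+2\lambda t_i=\frac{\sigma_i^2+\sigma_{k+1}^2}{\sigma_i^2-\sigma_{k+1}^2}.
\end{equation}
At the TLS level the singular vectors can be removed altogether.

\begin{theorem}\label{values}
Let $d=1$ and let $k$ be the TLS level. Then $\hat\sigma_k>\sigma_{k+1}$, the
numbers {\rm(\ref{t})} form a positive chain $\cC$, and
\begin{equation}\label{formula}
N=N(\cC),\qquad \kappa^2=N\,F(\cC).
\end{equation}
Conversely, let $m>n$. Every $\lambda\ge0$ and every positive chain of length
$n$ arise in this way from a generic problem with $A\in\mathbb{R}^{m\times n}$.
\end{theorem}
\begin{pf}
By the definition of the TLS level, we can choose the singular vectors so that
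the last row of $V$ is
\begin{equation}\label{row}
\alpha\,[z_1,\ldots,z_k,-1,0,\ldots,0],\qquad \alpha>0,\quad z_i\ge0 .
\end{equation}
Then $N=\alpha^{-2}$ and $v_{k+1}=\alpha[x_{TLS}^T,\,-1]^T$. Put
$z=[z_1,\ldots,z_k]^T$. Formula (\ref{two}) says that $\kappa^2/N$ is the
maximum of
$$
\|S_{k+1}w_{k+1}\|^2+\sum_{j>k}(z^TS_jw_j)^2
\quad\text{subject to}\quad\sum_{j>k}\|w_j\|^2\le1 .
$$
This quadratic form is block diagonal. By (\ref{mono}),
$\|S_jz\|\le\|S_{k+1}z\|$, so the block $j=k+1$ has the largest norm. Hence
\begin{equation}\label{rankone}
\kappa^2=N\,\|S_{k+1}(I+zz^T)S_{k+1}\| .
\end{equation}

Cramer's rule for the last diagonal entry of $(C^TC-\xi I)^{-1}$ gives
$$
\frac{\prod_{i=1}^n(\hat\sigma_i^2-\xi)}{\prod_{i=1}^{n+1}(\sigma_i^2-\xi)}
=\alpha^2\left(\frac1{\lambda-\xi}+\sum_{i=1}^k\frac{z_i^2}{\sigma_i^2-\xi}\right).
$$
The right-hand side is finite and positive for $\xi<\lambda$ and has a simple
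pole at $\lambda$. So the $\hat\sigma_i$ not exceeding $\sigma_{k+1}$ are
exactly $\sigma_{k+2},\ldots,\sigma_{n+1}$, counted with multiplicity. Thus
$\hat\sigma_k>\sigma_{k+1}$, and the interlacing inequalities
$\sigma_i\ge\hat\sigma_i\ge\sigma_{i+1}$ show that $\cC$ is a positive chain.
Cancelling the common factors, we get
$$
\prod_{i=1}^k\frac{\hat\sigma_i^2-\xi}{\sigma_i^2-\xi}
=\alpha^2\left(1-\sum_{i=1}^k\frac{z_i^2(\xi-\lambda)}{\sigma_i^2-\xi}\right).
$$
Taking $\xi=\lambda$ gives $N=N(\cC)$. Taking $\xi=\lambda+1/\zeta$ gives
(\ref{g}) with
\begin{equation}\label{rz}
r_i=z_i^2t_i .
\end{equation}
Therefore $H=T^{1/2}(I+zz^T)T^{1/2}$. Since $S_{k+1}=D^{1/2}T^{1/2}$ by
(\ref{ft}), formula (\ref{rankone}) becomes $\kappa^2=NF(\cC)$.

For the converse, put $k=n$ and define $z\ge0$ by (\ref{g}) and (\ref{rz}).
Choose an orthogonal $V$ whose last row is a positive multiple of $[z^T,\,-1]$,
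and any $U$ with orthonormal columns. Let $\sigma_i^2=\lambda+1/t_i$ for
$i\le n$ and $\sigma_{n+1}^2=\lambda$. The resulting problem has TLS level $n$,
so it is generic. By the first part, its chain has the prescribed $t_i$ and the
prescribed function $g$, and hence the prescribed $\hat t_i$.
\end{pf}

For $k=n$, (\ref{rankone}) is equivalent by (\ref{L1}) to the formula
$\kappa=\sqrt N\,\|V_{11}^{-T}S_{n+1}\|$ of \cite[Theorem 3]{JL}. What is new is
that no singular vectors occur in (\ref{formula}). If $\lambda=0$, then
$\kappa=\sqrt N/\hat\sigma_k$. If $\lambda>0$, then $\kappa^2=Nf(y_*)$, where
$y_*\in[t_k,\hat t_k]$ is the infimum of all $y>t_k$ that satisfy the scalar
inequality (\ref{crit}).

\section{Bounds for the TLS condition number}

\subsection{Bounds within a factor $\sqrt2$ based on the SVD of $[A,\,B]$}

In this subsection $d$ is arbitrary and $k$ is any admissible level. Define
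$$
M_j=V_{21}S_j^2V_{21}^T\in\mathbb{R}^{d\times d}\quad(j>k),\qquad
\Gamma=\bigl(V_{22}^\dagger(V_{22}^\dagger)^T\bigr)\otimes G+Q\otimes G^2,
$$
and
$$
\eta_1=\|\diag(s_{k,k+1},\ldots,s_{k,n+d})\,V_{22}^\dagger\|,\qquad
\eta_2=\|\Gamma^{1/2}\diag(M_{k+1},\ldots,M_{n+d})\,\Gamma^{1/2}\|^{1/2}.
$$

\begin{theorem}\label{sqrt2}
We have
\begin{equation}\label{etabounds}
\max\{\eta_1,\eta_2\}\le\kappa\le\sqrt{\eta_1^2+\eta_2^2}
\le\sqrt2\max\{\eta_1,\eta_2\}.
\end{equation}
If $d=1$ and $[\beta_1,\ldots,\beta_{n+1}]$ is the last row of $V$, then
\begin{equation}\label{etaone}
\eta_1=N\Bigl(\sum_{j>k}s_{kj}^2\beta_j^2\Bigr)^{1/2},\qquad
\eta_2=N\Bigl(\sum_{i\le k}s_{i,k+1}^2\beta_i^2\Bigr)^{1/2}.
\end{equation}
\end{theorem}
\begin{pf}
We split the expression in (\ref{three}) into two nonnegative parts and show
that their maxima over $\cY$ are $\eta_1^2$ and $\eta_2^2$. This implies
(\ref{etabounds}).

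The first part is $\|YV_{22}^\dagger\|_F^2$. It is a sum over the rows of $W$,
so its maximum is
$\max_i\|\diag(s_{i,k+1},\ldots,s_{i,n+d})V_{22}^\dagger\|^2$. By (\ref{mono})
this equals $\eta_1^2$.

The second part consists of the other two terms. With $Z=V_{21}Y$ it equals
${\rm vec}(Z)^T\Gamma\,{\rm vec}(Z)$. Here ${\rm vec}(Z)=K\,{\rm vec}(W)$, where
$K$ is block diagonal with blocks $V_{21}S_j$. Its maximum is therefore
$\|\Gamma^{1/2}KK^T\Gamma^{1/2}\|=\eta_2^2$.

For $d=1$ we have $V_{22}^\dagger=NV_{22}^T$ and $\Gamma=N^2I$, and
$M_j\le M_{k+1}$ by (\ref{mono}). This gives (\ref{etaone}).
\end{pf}

For $d=1$ and $k=n$, the upper bound of \cite[Theorem 6]{JL} is
$\eta_1+\eta_2/\sqrt{1-1/N}$, and it is shown there to be less than four times
the accompanying lower bound when $N\ge4$. Theorem~\ref{sqrt2} gives a smaller
upper bound and a ratio of at most $\sqrt2$ for all $N$, $k$ and $d$.

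{\bf Remark.} The bounds do not require the full SVD. Besides $\sigma_k$ and the
trailing singular values and vectors, they need only the matrices $M_j$. We have
$M_j=Z_j^T(C^TC+\sigma_j^2I)Z_j$, where $Z_j$ solves
$$
(C^TC-\sigma_j^2I)Z_j=(I-\Pi)\begin{bmatrix}O\\I_d\end{bmatrix},\qquad \Pi Z_j=O .
$$
This system is positive definite on the range of $I-\Pi$. For $d=1$ only the
system with $j=k+1$ has to be solved.

\subsection{Optimal bounds based on a few singular values of $A$ and $[A,\,b]$}

Except in Theorem~\ref{generalupper}, we assume from now on that $d=1$ and that
$k$ is the TLS level. Suppose that we know $N$ and an initial segment of the list
\begin{equation}\label{list}
\sigma_{k+1}<\hat\sigma_k\le\sigma_k\le\hat\sigma_{k-1}\le\sigma_{k-1}\le\cdots
\end{equation}
with $2j+1$ or $2j+2$ terms, where $j\ge1$. We call these numbers the {\em data}.
For a generic problem, (\ref{list}) lists the singular values of $A$ and
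$[A,\,b]$ from the smallest upwards.

The data determine the chain $\cB$ formed by the last $j$ intervals of $\cC$.
Let $\sigma_*$ be the last known term of (\ref{list}), and put
$$
\ell=\frac1{\sigma_*^2-\lambda},\qquad \nu=\frac N{N(\cB)},\qquad
\underline\kappa=\sqrt{N\,F([\ell/\nu,\ell],\cB)},\qquad
\bar\kappa=\sqrt{N\,F(\cB)} .
$$
Thus $\underline\kappa$ and $\bar\kappa$ depend only on the data, and they are
computed from symmetric matrices of orders $j+1$ and $j$. The following is our
main theorem.

\begin{theorem}\label{range}
We have
$$
\underline\kappa\le\kappa\le\bar\kappa .
$$
Conversely, let $m'>n'\ge j+2$. Then $\underline\kappa$, and every number
strictly between $\underline\kappa$ and $\bar\kappa$, is the condition number of
a generic TLS problem that has an $m'\times n'$ coefficient matrix and the same
data.
\end{theorem}
\begin{pf}
The chain $\cB$ lies in $[\ell,\infty)$, and the other intervals of $\cC$ lie in
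$(0,\ell]$. So the bounds follow from Theorem~\ref{values} and
Proposition~\ref{comparison}.

For $0\le u\le\ell$ consider the chain
$$
\cC_u=([u/\nu,u],[\ell,\ell],\ldots,[\ell,\ell],\cB)
$$
with $n'-j-1\ge1$ copies of $[\ell,\ell]$. If $u>0$, it is positive and
$N(\cC_u)=N$. By Theorem~\ref{values}, it then belongs to a generic problem with
the same data and with condition number $\sqrt{NF(\cC_u)}$. By
Lemma~\ref{basic}(b), $NF(\cC_\ell)=\underline\kappa^2$ and
$NF(\cC_0)=\bar\kappa^2$. Lemma~\ref{basic}(c) and the intermediate value
theorem complete the proof.
\end{pf}

Thus no bounds that depend only on the data can be better. For three singular
values the optimal bounds are explicit.

\begin{theorem}\label{explicit}
For the data $N,\sigma_{k+1},\hat\sigma_k,\sigma_k$, the optimal bounds are
\begin{equation}\label{three-values}
\max\{Nf(t_k),\ N\hat t_k+2\lambda\hat t_k^{\,2}\}\le\kappa^2\le
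N\hat t_k(1+2\lambda t_k).
\end{equation}
That is, {\rm(\ref{intro1})} holds with $k$ in place of $n$.
\end{theorem}
\begin{pf}
Here $\cB=([t_k,\hat t_k])$, $\ell=t_k$ and $\ell/\nu=\hat t_k/N$. The chain
$([\hat t_k/N,t_k],\cB)$ has the same function $g$ as the single interval
$[\hat t_k/N,\hat t_k]$. Apply Lemma~\ref{basic}(a),(b) and
Theorem~\ref{range}, and use (\ref{ft}) for the last statement.
\end{pf}

{\bf Remark 1.} In our notation, the bounds for $\kappa^2$ in
\cite[Theorems 5 and 7--9]{JL} are
$$
\begin{array}{llll}
\text{lower:}& Nf(t_n),& Nf(\hat t_{n-1}),& N\hat t_n;\\[2pt]
\text{upper:}& N^2f(t_n),& Nf(\hat t_n),& N\hat t_n(1+32\lambda t_n)\quad(N\ge4).
\end{array}
$$
Since $\hat t_{n-1}\le t_n\le\hat t_n\le Nt_n$, all six follow from
(\ref{three-values}). The gain in the lower bound can be arbitrarily large.
Indeed, if $\hat t_n=Nt_n$, both sides of (\ref{three-values}) equal
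$N^2f(t_n)$, while for large $\lambda t_n$ the best of the three earlier lower
bounds is $Nf(t_n)$.

{\bf Remark 2.} Suppose that $\hat\sigma_{k-1}$ is known as well. For a generic
problem this means that the two smallest singular values of both $A$ and
$[A,\,b]$ are given. The optimal upper bound does not change. The optimal lower
bound comes from a matrix (\ref{F}) of order two. With $\tau=\hat t_k$, $t=t_k$,
$\ell=\hat t_{k-1}$ and $u=\ell\tau/(Nt)$, the trace and determinant of that
matrix show that $\underline\kappa^2/N$ is the larger root of
$$
\phi^2-\bigl[\tau+\ell+2\lambda\bigl((\tau+\ell)(t+u)-\tau\ell-tu\bigr)\bigr]\phi
+\tau\ell(1+2\lambda t)(1+2\lambda u)=0 .
$$

We next determine how far apart the optimal bounds can be.

\begin{theorem}\label{width}
The bounds in Theorem~\ref{range} satisfy
\begin{equation}\label{ratio}
\frac{\bar\kappa}{\underline\kappa}\le\min\left\{N^{1/4},\
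\sqrt{\frac{\sigma_*^2+\sigma_{k+1}^2}{\sigma_*^2-\sigma_{k+1}^2}}\right\}.
\end{equation}
For any fixed number of known terms of {\rm(\ref{list})}, the first entry of the
minimum is the supremum of $\bar\kappa/\underline\kappa$ over all data with given
$N$. The second is the supremum over all data with given
$\sigma_{k+1}/\sigma_*$.
\end{theorem}
\begin{pf}
The second entry equals $\sqrt{1+2\lambda\ell}$, so that bound is the first
inequality in (\ref{comp}).

By Theorem~\ref{range}, the interval $[\underline\kappa^2,\bar\kappa^2]$ lies in
the interval given by (\ref{three-values}). It therefore suffices to prove the
first bound for (\ref{three-values}). The maximum of two positive numbers is at
least their geometric mean, and $\hat t_k\le Nt_k$ by (\ref{formula}). Hence
$$
\left(\frac{\bar\kappa}{\underline\kappa}\right)^4\le
\frac{\hat t_k^{\,2}(1+2\lambda t_k)^2}{f(t_k)\,\hat t_k(1+2\lambda\hat t_k/N)}
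=N\,\frac{1/t_k+2\lambda}{N/\hat t_k+2\lambda}\le N .
$$

For sharpness take $\cB=([1,1],\ldots,[1,1],[1,\sqrt N])$, $\ell=1$ and
$\nu=\sqrt N$. These data occur for every $\lambda\ge0$ by
Theorem~\ref{values}. Lemma~\ref{basic} gives
$$
\left(\frac{\bar\kappa}{\underline\kappa}\right)^2
=\frac{\sqrt N(1+2\lambda)}{\sqrt N+2\lambda}.
$$
This tends to $\sqrt N$ as $\lambda\to\infty$, and to $1+2\lambda$ as
$N\to\infty$.
\end{pf}

The theorem has two consequences. First, only the singular values comparable to
$\sigma_{k+1}$ matter. For example, once the computed part of (\ref{list})
reaches $2\sigma_{k+1}$, the ratio of the bounds is at most $\sqrt{5/3}$.
Second, no fixed number of terms of (\ref{list}) is always enough. Any estimate
built from them and from $N$ is wrong, for some problem, by a factor of nearly
$N^{1/8}$ or more.

The upper bound in (\ref{three-values}) remains true in the general setting of
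Section 2.

\begin{theorem}\label{generalupper}
Let $d\ge1$, let $k$ be admissible, and suppose that
$\hat\sigma_k>\sigma_{k+1}$. Then
$$
\kappa^2\le N\hat t_k(1+2\lambda t_k)
=\frac{\sigma_k^2+\sigma_{k+1}^2}{\sigma_k^2-\sigma_{k+1}^2}\cdot
\frac{1+\|X_k\|^2}{\hat\sigma_k^2-\sigma_{k+1}^2}.
$$
\end{theorem}
\begin{pf}
Let $T=\diag(t_1,\ldots,t_k)$. The leading $n\times n$ block of
$C^TC-\lambda I\preceq V_1T^{-1}V_1^T$ is
$A^TA-\lambda I\preceq V_{11}T^{-1}V_{11}^T$. Comparing the $k$th largest
eigenvalues gives $T^{-1/2}V_{11}^TV_{11}T^{-1/2}\succeq\hat t_k^{-1}I$. By
(\ref{L1}), this means $L_1^TL_1\preceq\hat t_kT^{-1}$.

Since $V_{22}^\dagger=(I-Q)V_{22}^\dagger$, it follows from (\ref{G}) and
(\ref{L1}) that (\ref{split}) is at most
$$
N\|L_1Y(I-Q)\|_F^2+N\|L_1YQ\|_F^2=N\|L_1Y\|_F^2\le N\hat t_k\|T^{-1/2}Y\|_F^2 .
$$
For $Y\in\cY$, (\ref{mono}) and (\ref{ft}) give
$\|T^{-1/2}Y\|_F^2\le\max_if(t_i)/t_i=1+2\lambda t_k$.
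\end{pf}

The resulting bound for $\kappa$ is $\sqrt{\hat t_k/(Nt_k)}$ times the bound
(\ref{ZMWbound}). At the TLS level this factor is never larger than one, and it
can be as small as $N^{-1/2}$.

\subsection{Uniformly accurate bounds based on one singular vector of $A$}

We return to $d=1$ and the TLS level. Iterative methods that compute
$\hat\sigma_k$ normally also deliver a corresponding unit right singular vector
$\hat v_k$ of $A$. We show that this vector removes the obstruction in
Theorem~\ref{width}. Put $x_\perp=x_{TLS}-(\hat v_k^Tx_{TLS})\hat v_k$ and
$$
\kappa_0^2=\frac{N(\sigma_k^2+\sigma_{k+1}^2)}{(\sigma_k^2-\sigma_{k+1}^2)^2},
\qquad
\kappa_1^2=\frac N{\hat\sigma_k^2-\sigma_{k+1}^2}
+\frac{2\sigma_{k+1}^2(1+\|x_\perp\|^2)}{(\hat\sigma_k^2-\sigma_{k+1}^2)^2}.
$$
If $\hat\sigma_k=\sigma_k$, then $\kappa=\kappa_0$ by Theorem~\ref{explicit}.
So we may assume that $\hat\sigma_k<\sigma_k$.

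\begin{theorem}\label{vector}
If $\hat\sigma_k<\sigma_k$, then
\begin{equation}\label{vecbounds}
\max\{\kappa_0,\kappa_1\}\le\kappa\le
\left(\kappa_0^2+\frac{\sigma_k^2-\hat\sigma_k^2}{\sigma_k^2-\sigma_{k+1}^2}\,
\kappa_1^2\right)^{1/2}\le\sqrt2\max\{\kappa_0,\kappa_1\}.
\end{equation}
The constant $\sqrt2$ is optimal in the following sense. For every
$\gamma<\sqrt2$ there are two generic problems of the same size that have the
same $\sigma_{n+1}$, $\hat\sigma_n$, $\sigma_n$, $\|x_{TLS}\|$ and
$|\hat v_n^Tx_{TLS}|$, and whose condition numbers have ratio greater than
$\gamma$.
\end{theorem}
\begin{pf}
Choose $V$ as in (\ref{row}), and put $\tau=\hat t_k$ and
$v=[\hat v_k^T,\,0]^T$. The first $n$ entries of $(C^TC-\hat\sigma_k^2I)v$
vanish. Moreover, $\hat\sigma_k$ is not a singular value of $C$, because
$\sigma_{k+1}<\hat\sigma_k<\sigma_k$. Hence, up to a common factor, $v_i^Tv$ is
the $i$th entry of (\ref{row}) divided by $\sigma_i^2-\hat\sigma_k^2$. In other
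words, the unit vector $V^Tv$ is a multiple of
$$
\left[\frac{z_1t_1}{\tau-t_1},\ldots,\frac{z_kt_k}{\tau-t_k},1,0,\ldots,0\right]^T .
$$
Using (\ref{rz}) and $\sum r_i/(\tau-t_i)=1$, we obtain
\begin{equation}\label{theta}
\frac{(\hat v_k^Tx_{TLS})^2}N=(v_{k+1}^Tv)^2
=\left(1+\sum_{i=1}^k\frac{r_it_i}{(\tau-t_i)^2}\right)^{-1}
=\frac1{\tau g'(\tau)}=\theta .
\end{equation}
Thus $N(1-\theta)=1+\|x_\perp\|^2$. In the notation of
Proposition~\ref{slope} we have $\kappa_1^2=NR$ and $\kappa_0^2=Nf(t_k)$, so
(\ref{vecbounds}) follows from that proposition and Theorem~\ref{values}.

To prove optimality, fix $\tau>2$ and $N>\tau^2$. For $u\in\{2/\tau,1\}$
consider the chain
$$
\cA_u=([a,a'],[u,\tau]),\qquad 0<a'\le u,\quad a=\frac{a'\tau}{Nu}.
$$
It satisfies $N(\cA_u)=N$ and
$$
\theta=\frac{(\tau-a)(\tau-u)}{\tau(\tau-a')}.
$$
As $a'\to0$, $\theta$ tends to $1-u/\tau<1-\tau^{-2}$. At $a'=u$ it equals
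$1-1/N>1-\tau^{-2}$. For each of the two values of $u$ we can therefore choose
$a'$, independently of $\lambda$, so that $\theta=1-\tau^{-2}$. Then
$R=\tau+2\lambda$.

The chain $\cA_u'=([a,a'],[u,1],[1,\tau])$ has the same $g$, $N$ and $\theta$ as
$\cA_u$. By Theorem~\ref{values} and (\ref{theta}), the chains
$\cA'_{2/\tau}$ and $\cA'_1$ belong to two generic problems with $n=3$ for which
the five quantities in the theorem agree. By Lemma~\ref{basic}(b),
$F(\cA_u')=\max\{f(1),F(\cA_u)\}$.

For $u=2/\tau$, Proposition~\ref{slope} now gives
$$
F(\cA'_{2/\tau})\le f(2/\tau)+\tau+2\lambda .
$$
For $u=1$, the last diagonal entry of the matrix (\ref{F}) for $\cA_1$ gives
$$
F(\cA_1')\ge(1+2\lambda)(1+r_2),\qquad r_2=\frac{(\tau-1)(1-a')}{1-a}.
$$
In this case the equation $\theta=1-\tau^{-2}$ reads
$1-a'=(1-\tau a)/(\tau+1)$. Since $a\le\tau/N$, we get
$r_2\to(\tau-1)/(\tau+1)$ as $N\to\infty$. Finally,
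$$
\liminf_{\lambda\to\infty}\frac{F(\cA_1')}{F(\cA'_{2/\tau})}
\ge\frac{1+r_2}{1+4/\tau^2}.
$$
The right-hand side tends to $2$ when first $N\to\infty$ and then
$\tau\to\infty$.
\end{pf}

For a generic problem, $\kappa_1$ is the condition number of the component of
$x_{TLS}$ along the fixed direction $\hat v_n$, as given by the formula of
Baboulin and Gratton \cite[Theorem 1]{BG}. The inequality $\kappa_0\le\kappa$ is
in \cite[Theorem 5]{JL}. The point of Theorem~\ref{vector} is that one of these
two lower bounds is always within a factor $\sqrt2$ of $\kappa$.

\section{Examples}

The values below are obtained by evaluating the formulas of Section 5 directly.

{\bf Example 1.} Let $[A,\,b]$ consist of the first $m-1$ columns of
$mI_m-{\bf1}{\bf1}^T$, where ${\bf1}$ is the vector of ones and $m\ge5$. This
test problem from \cite{VV} is Example 1 of \cite{JL}. Here
$$
N=m-1,\qquad \sigma_{n+1}^2=m,\qquad \hat\sigma_n^2=2m,\qquad \sigma_n^2=m^2 .
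$$
Inequality (\ref{JLbound}) gives $(m-1)/m\le\kappa^2<(m+31)/m$. The two sides of
(\ref{intro1}) coincide, and they give $\kappa^2=(m+1)/m$ exactly.

{\bf Example 2.} Consider a generic problem with
$$
N=10^8,\quad \sigma_{n+1}^2=5\times10^9,\quad
\sigma_n^2-\sigma_{n+1}^2=1,\quad
\hat\sigma_n^2-\sigma_{n+1}^2=2\times10^{-8}.
$$
Such problems exist by Theorem~\ref{values}. The best of the six bounds in
Remark 1 place $\kappa$ between about $10^9$ and $10^{13}$.
Theorem~\ref{explicit} gives
$5.0\times10^{12}\le\kappa\le7.1\times10^{12}$.

{\bf Example 3.} Take $2\lambda=10^8$ and the problems with $n=2$ that have the
chains $([10^{-4}u,u],[1,10^4])$, $0<u\le1$. They all have the same
$\sigma_{n+1}$, $\hat\sigma_n$, $\sigma_n$ and $N=10^8$. Nevertheless $\kappa$
is about $10^8$ for $u=1$, and it tends to about $10^{10}$ as $u\to0$.
Theorem~\ref{vector} tells these problems apart. For $u=1$ its lower bound is
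exact. For $u=1/2$ both of its bounds round to $7.07\times10^9$.

\section{Concluding remarks}

For one right-hand side we have found the best possible bounds for the TLS
condition number in terms of the norm of the solution and any number of the
smallest relevant singular values. No genericity assumption is needed, provided
that the level $k$ is held fixed under perturbation. These bounds can differ by
a factor arbitrarily close to $(1+\|x_{TLS}\|^2)^{1/4}$, and by no more. One
singular vector of $A$ reduces the factor to $\sqrt2$, which is optimal.

For several right-hand sides, and for truncation levels other than the TLS
level, Theorems~\ref{sqrt2} and \ref{generalupper} give an estimate within a
factor $\sqrt2$ and an upper bound from three singular values. We have not
determined the exact range of $\kappa$ in those cases. Nor have we analyzed the
effect of errors in the computed singular values, which matters when
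$\hat\sigma_k-\sigma_{k+1}$ is close to the working precision.

\end{document}
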